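\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\title{The mod 2 Aomoto--Betti number of a real line arrangement}
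\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mod $2$ Aomoto--Betti number of a complexified real line arrangement is at most one, unless the arrangement is a pencil. The bound is sharp, and the number can be read off from the checkerboard coloring of the real chambers. As an application, we determine the first Betti number of the double cover that lies below the Milnor fiber, and show that the $2$-primary torsion in its first homology is cyclic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section: introduction}

The cohomology ring of the complement of a hyperplane arrangement has a combinatorial presentation, due to Orlik and Solomon \cite{OS}. Much less is known about finite covers of the complement, such as the Milnor fiber. The main combinatorial tools for studying them are the Aomoto complexes over finite fields. Papadima and Suciu \cite{PS10,PS17} used these complexes to bound the multiplicities of monodromy eigenvalues. Yoshinaga \cite{Yo} used the complex over $\FF_2$ to find torsion in the first homology of a Milnor fiber.

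To be precise, let $\calA$ be a central arrangement of $n$ complex hyperplanes. When the ambient space is $\CC^3$, we also regard $\calA$ as a line arrangement in $\CC\PP^2$. Let $A^{*}$ be the Orlik--Solomon algebra of $\calA$ over $\FF_p$, with generators $e_H$ for $H\in\calA$, and put $\sigma=\sum_H e_H$. The mod $p$ \textbf{Aomoto--Betti number} of $\calA$ is
\begin{equation*}
\beta_p(\calA)=\dim_{\FF_p}H^1(A^{*},\sigma\wedge).
\end{equation*}
It bounds from above the multiplicity of every eigenvalue of order $p^s>1$ of the monodromy $h$ on the first cohomology of the Milnor fiber $F$ \cite[Theorem 11.3]{PS10}.

A pencil of $n$ lines has $\beta_p=n-2$ when $p$ divides $n$. In contrast, all the values found in \cite{PS17,MPP} for complex arrangements of rank at least three are at most $2$. This leads to the following question.

\begin{ques}\label{ques: bound}
Is $\beta_p(\calA)$ bounded independently of $n$ when $\calA$ has rank at least three? If so, what is the best bound?
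\end{ques}

Papadima and Suciu \cite{PS17} proved that $\beta_3\leq 2$ when no multiplicity is a proper multiple of $3$. For eigenvalues in characteristic zero, Xie, Yu and Zheng \cite{XYZ} recently showed that the order is at most $5$, and at most $4$ for real arrangements. Results on eigenvalues do not bound $\beta_p$, because $\beta_p$ also detects torsion. Indeed, the icosidodecahedral arrangement of $16$ real lines has trivial monodromy on $H^1(F,\CC)$, but it has $\beta_2=1$ and $2$-torsion in $H_1(F,\ZZ)$ \cite[\S4]{Yo}.

For $p=2$, a cocycle in $A^1$ can be identified with a subset of $\calA$. The closest earlier result on such subsets is the Non-Separation Theorem of Torielli and Yoshinaga.

\begin{thm}[{\cite[\S5]{TY}}]\label{thm: TY}
Let $\calA$ be a complexified real line arrangement that is not a pencil, and let $S\subset\calA$ be a mod $2$ cocycle. If exactly two of the four lines through a quadruple point belong to $S$, then they are adjacent in the cyclic order around this point.
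\end{thm}

This excludes real $4$-nets, a fact first proved by Cordovil and Forge (see \cite{TY}). However, it concerns only quadruple points and gives no bound on $\beta_2$. To our knowledge, no bound on $\beta_2$ independent of $n$ has been published, even for real arrangements.

We answer Question \ref{ques: bound} for $p=2$ and real arrangements, with no condition on the multiplicities. When $n$ is even, the defining polynomial $Q$ of a real line arrangement has a sign on each chamber in $\RR\PP^2$. For $\varepsilon\in\{+,-\}$, let $\Gamma_\varepsilon$ be the graph with vertex set $\calA$ in which two lines are joined if they contain sides of a common chamber of sign $\varepsilon$. Let $c_\varepsilon$ be the number of its connected components.

\begin{thm}\label{thm: main}
Let $\calA$ be a complexified real arrangement of $n$ lines in $\CC\PP^2$ that is not a pencil. Then
\begin{equation*}
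\beta_2(\calA)\leq 1.
\end{equation*}
Moreover, $\beta_2(\calA)=0$ if $n$ is odd, and $\beta_2(\calA)=c_++c_--2$ if $n$ is even.
\end{thm}

\begin{rmk}
The icosidodecahedral arrangement attains the bound. The Hesse arrangement has $\beta_2=2$, so the real structure cannot be dropped.
\end{rmk}

One half of the proof works over $\CC$, and it also covers all higher ranks.

\begin{thm}\label{thm: higher rank}
If $\calA$ is a complex central arrangement of rank at least four, then $\beta_2(\calA)=0$.
\end{thm}

Yoshinaga asked for a combinatorial description of the cohomology of finite abelian covers of arrangement complements. He obtained one for the mod $2$ Betti numbers of double covers, and left open their rational Betti numbers \cite[Problem 3.5, Theorem 3.7 and Remark 3.8]{Yo}. The relation between these numbers and torsion is studied further in \cite{ISY}. For $n$ even, let $M_2=F/\langle h^2\rangle$. This is the double cover of the projective complement that is nontrivial around every line.

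\begin{thm}\label{thm: covers}
Let $\calA$ be as in Theorem \ref{thm: main}, with $n$ even.
\begin{enumerate}
\item The group $H_1(M_2,\ZZ)$ has rank $n-1$, and its $2$-primary torsion subgroup is cyclic. This subgroup is nonzero if and only if $\beta_2(\calA)=1$.
\item The monodromy on $H^1(F,\FF_2)$ has at most one Jordan block of size at least two for the eigenvalue $1$. It has one if and only if $\beta_2(\calA)=1$.
\end{enumerate}
\end{thm}

We do not determine the order of the cyclic group in (1), and we do not bound $\beta_2$ for non-real line arrangements.

The paper is organized as follows. In \S\ref{section: preparation} we recall the description of mod $2$ cocycles and a weighted inequality of Hirzebruch type. In \S\ref{section: chambers} we use the real chambers to show that the intersection of two cocycles is again a cocycle. Theorems \ref{thm: main} and \ref{thm: higher rank} are proved in \S\ref{section: proof}, and Theorem \ref{thm: covers} in \S\ref{section: covers}.

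\section{Preparation on cocycles and weights}\label{section: preparation}

In this section $\calA$ is a complex central arrangement. Let $L_2(\calA)$ be the set of its flats of codimension two. For $X\in L_2(\calA)$, let $\calA_X$ be the set of hyperplanes containing $X$. We choose a defining linear form $f_H$ for each $H\in\calA$. The rank $\rk\calB$ of a subset $\calB\subset\calA$ is the dimension of the span of its forms.

\subsection{Mod 2 cocycles}

\begin{defn}
A subset $S\subset\calA$ is \textbf{even} if the following holds for every $X\in L_2(\calA)$: when the sets $\calA_X\cap S$ and $\calA_X\setminus S$ are both nonempty, they both have even cardinality. Let $Z(\calA)$ be the set of even subsets.
\end{defn}

The complement of an even subset is even. We identify a subset $S$ with $\sum_{H\in S}e_H\in A^1$, so that addition over $\FF_2$ becomes symmetric difference.

\begin{lem}[{\cite[Lemma 3.1]{PS17}, \cite[\S3.3]{TY}}]\label{lem: cocycles}
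The set $Z(\calA)$ is the kernel of $\sigma\wedge\colon A^1\to A^2$ over $\FF_2$. In particular, it is a vector space and
\begin{equation*}
\beta_2(\calA)=\dim_{\FF_2}Z(\calA)-1.
\end{equation*}
\end{lem}

\begin{ex}\label{example: Hesse}
The twelve lines of the Hesse arrangement form four triangles. Two lines from different triangles meet at a quadruple point, which lies on one line of each triangle. All other intersection points are double points. Thus the union of any two triangles is even, while a single triangle is not. So over $\CC$ the intersection of two even subsets need not be even.
\end{ex}

\subsection{A weighted Hirzebruch inequality}

The next lemma is the non-positivity of the Hirzebruch quadratic form, due to de Borbon and Panov \cite[Theorem 7.39]{dBP1}. We include a short proof in the spirit of \cite{dBP2}, using Barthe's normalization \cite{Ba}.

\begin{lem}\label{lem: Hirzebruch}
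Suppose that $\calA$ has rank $r$. Let $a_H\geq0$ be real numbers such that $\sum_{H\in\calA}a_H=r$ and $\sum_{H\in\calB}a_H\leq\rk\calB$ for all $\calB\subset\calA$. Then
\begin{equation}\label{eqn: Hirzebruch}
\sum_{H\in\calA}a_H^2+\sum_{X\in L_2(\calA)}\left(\frac12\Big(\sum_{H\in\calA_X}a_H\Big)^2-\sum_{H\in\calA_X}a_H^2\right)\leq r.
\end{equation}
\end{lem}

\begin{proof}
Regard the forms $f_H$ as column vectors spanning $\CC^r$. For $t\in\RR^{\calA}$, put
\begin{equation*}
G(t)=\sum_H e^{t_H}f_Hf_H^{*},\qquad \varphi(t)=\log\det G(t)-\sum_H a_Ht_H.
\end{equation*}
The Cauchy--Binet formula gives
\begin{equation*}
\det G(t)=\sum_{\calB}|\det(f_H)_{H\in\calB}|^2\exp\Big(\sum_{H\in\calB}t_H\Big),
\end{equation*}
where $\calB$ runs over the subsets whose forms are a basis of $\CC^r$. By Edmonds' description of the matroid base polytope \cite{Ed}, our hypotheses say that $(a_H)$ is a convex combination of the indicator vectors of these subsets. Hence for each $t$ there is such a subset with $\sum_{H\in\calB}t_H\geq\sum_H a_Ht_H$. So $\varphi$ is bounded below.

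Let $C=\varphi(0)-\inf\varphi$. For $\eta>0$, take a point $t$ at which $\varphi(t)+\eta|t|^2$ is minimal. Then $\eta|t|^2\leq C$, so $|\nabla\varphi(t)|=2\eta|t|\leq2\sqrt{\eta C}$. The vectors $v_H=e^{t_H/2}G(t)^{-1/2}f_H$ satisfy
\begin{equation*}
\sum_H v_Hv_H^{*}=I,\qquad |v_H|^2-a_H=\frac{\partial\varphi}{\partial t_H}(t).
\end{equation*}

Put $P_X=\sum_{H\in\calA_X}v_Hv_H^{*}$. Two distinct hyperplanes belong to exactly one set $\calA_X$. Therefore
\begin{equation*}
r=\tr(I^2)=\sum_H|v_H|^4+\sum_X\Big(\tr(P_X^2)-\sum_{H\in\calA_X}|v_H|^4\Big).
\end{equation*}
Since $P_X$ is Hermitian of rank two, we have $\tr(P_X^2)\geq\frac12(\tr P_X)^2$. This proves \eqref{eqn: Hirzebruch} with $|v_H|^2$ in place of $a_H$. Now let $\eta$ tend to $0$.
\end{proof}

\section{Even subsets of real line arrangements}\label{section: chambers}

Throughout this section, $\calA$ is a complexified real line arrangement that is not a pencil. We show that the phenomenon in Example \ref{example: Hesse} cannot occur for $\calA$.

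\subsection{Setting and types of lines}

Take the forms $f_l$ to be real. Choose a real line at infinity that contains no intersection point of $\calA$, and fix a Euclidean metric on its complement $\RR^2$. Then any two lines of $\calA$ meet in $\RR^2$.

Let $S$ be an even subset other than $\emptyset$ and $\calA$, and let $T=\calA\setminus S$. Put
\begin{equation*}
Q_S=\prod_{l\in S}f_l,\qquad Q_T=\prod_{l\in T}f_l,\qquad Q=Q_SQ_T.
\end{equation*}

\begin{lem}\label{lem: squares}
Both $\#S$ and $\#T$ are even. The polynomial $Q_T$ does not change sign along any line of $S$, and $Q_S$ does not change sign along any line of $T$.
\end{lem}

\begin{proof}
Let $l\in S$. Every point of $l$ lies on an even number of lines of $T$. So $\#T$ is even, and $Q_T|_l$ is a nonzero real constant times the square of a nonzero real binary form. The same argument applies with $S$ and $T$ exchanged.
\end{proof}

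In particular, the signs of $Q_S$ and $Q_T$ are well defined on $\RR\PP^2$. The lines of $\calA$ fall into four \textbf{types}:
\begin{equation*}
S^{\pm}=\{l\in S\mid \pm Q_T\geq0\text{ on }l\},\qquad T^{\pm}=\{l\in T\mid \pm Q_S\geq0\text{ on }l\}.
\end{equation*}
We call two lines \textbf{opposite} if their types are $S^+$ and $S^-$, or $T^+$ and $T^-$.

\begin{lem}\label{lem: local}
Let $p$ be an intersection point of $\calA$.
\begin{enumerate}
\item If two opposite lines of $S$ meet at $p$, then each of the four open angles between them is entered by a line of $T$ through $p$. The same holds with $S$ and $T$ exchanged.
\item If $\calA_p$ meets both $S$ and $T$, then the numbers of lines of the four types in $\calA_p$ all have the same parity.
\end{enumerate}
\end{lem}

\begin{proof}
Take a circle around $p$ so small that it meets only the lines in $\calA_p$.

(1) Each of the four angles cuts out an arc of this circle. The polynomial $Q_T$ is positive at one end of the arc and negative at the other. So a line of $T$ crosses the interior of the arc.

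(2) Consider the $4$-cycle with vertex set $\{+,-\}^2$, whose edges join pairs that differ in one entry. Travel along half of the circle, starting off the lines, and record the pair $(\sgn Q_S,\sgn Q_T)$. Each line in $\calA_p$ is crossed once. Crossing a line of type $S^\varepsilon$ traverses the edge between $(+,\varepsilon)$ and $(-,\varepsilon)$. Crossing a line of type $T^\varepsilon$ traverses the edge between $(\varepsilon,+)$ and $(\varepsilon,-)$. Thus the four types correspond to the four edges.

Since $\#(\calA_p\cap S)$ and $\#(\calA_p\cap T)$ are even, the resulting walk is closed. A closed walk on a cycle traverses all edges the same number of times modulo $2$.
\end{proof}

\subsection{Excluding opposite lines}

The following proposition is the key step. Its proof uses a point and a line at minimal distance, as in Kelly's proof of the Sylvester--Gallai theorem \cite{Co}.

\begin{prop}\label{prop: no opposite lines}
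No two lines of $\calA$ are opposite.
\end{prop}

\begin{proof}
Call a pair $(x,l)$ \emph{bad} if $l\in\calA$, the point $x$ is an intersection point not on $l$, and some line through $x$ is opposite to $l$. Suppose that there are opposite lines $l$ and $l'$. Since $\calA$ is not a pencil, some line misses $l\cap l'$. It meets $l'$ at a point $x\notin l$, so bad pairs exist.

Choose a bad pair $(x,l_0)$ for which $\delta=\dist(x,l_0)$ is minimal. Let $l_1$ be a line through $x$ opposite to $l_0$, and put $p=l_0\cap l_1$. After exchanging $S$ and $T$ and changing the sign of $Q_T$ if necessary, we may assume that
\begin{equation*}
l_0\in S^+,\qquad l_1\in S^-.
\end{equation*}
By minimality, we have the following property:
\begin{equation}\label{eqn: empty strip}
\text{no line of }S^-\text{ contains an intersection point }y\text{ with }0<\dist(y,l_0)<\delta.
\end{equation}

For $m\in\calA_x\setminus\{l_1\}$, put $p_m=m\cap l_0$, and let $\Delta(m)$ be the triangle with vertices $x,p,p_m$. Its angle at $p$ lies between the opposite lines $l_0$ and $l_1$. By Lemma \ref{lem: local}(1), some line of $T$ through $p$ enters $\Delta(m)$. Every such line meets the open side $(x,p_m)$.

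\emph{Step 1. Lines of both types $T^+$ and $T^-$ pass through $x$.}

We have just seen that the open segment $(x,p_m)$ contains an intersection point for every $m\in\calA_x\setminus\{l_1\}$. So $m\notin S^-$ by \eqref{eqn: empty strip}, and $l_1$ is the only line of type $S^-$ through $x$. There is at least one other line through $x$, and it belongs to $T$ or to $S^+$. In the second case, Lemma \ref{lem: local}(1) also provides a line of $T$ through $x$. Thus Lemma \ref{lem: local}(2) applies at $x$, and every type occurs there an odd number of times. Choose $m_+\in\calA_x\cap T^+$ and $m_-\in\calA_x\cap T^-$.

\emph{Step 2. If $m\in\calA_x\cap T$, then every line of $T$ through $p$ that enters $\Delta(m)$ has the same type as $m$.}

Suppose that such a line $m'$ is opposite to $m$. Let $y$ be the point where $m'$ meets $(x,p_m)$. In the triangle with vertices $x,p,y$, the angle at $y$ lies between $m$ and $m'$. By Lemma \ref{lem: local}(1), a line of $S$ through $y$ enters this triangle. It meets the open side $(x,p)\subset l_1$, which contradicts \eqref{eqn: empty strip}.

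\emph{Step 3. There is a bad pair at distance less than $\delta$.}

Apply Step 2 to $m_+$ and $m_-$. It shows that lines of both types $T^+$ and $T^-$ pass through $p$. Hence $(p,m_+)$ and $(p,m_-)$ are both bad pairs. It also shows that $\Delta(m_+)$ and $\Delta(m_-)$ occupy different angles at $p$. So $p$ lies strictly between $p_{m_+}$ and $p_{m_-}$.

Let $o$ be the foot of the perpendicular from $x$ to $l_0$. For at least one $m\in\{m_+,m_-\}$, the point $p$ lies on the closed segment $[o,p_m]$. For this $m$ we have $p_m\neq o$, so $m$ contains the hypotenuse of the right triangle with vertices $x,o,p_m$. Therefore
\begin{equation*}
\dist(p,m)\leq\dist(o,m)<\dist(o,x)=\delta.
\end{equation*}
This contradicts the choice of $(x,l_0)$.
\end{proof}

\subsection{Description by chambers}

Assume that $n$ is even. For $\varepsilon\in\{+,-\}$, let $Z_\varepsilon$ be the set of unions of connected components of $\Gamma_\varepsilon$. In other words, a subset $S\subset\calA$ belongs to $Z_\varepsilon$ if and only if no chamber of sign $\varepsilon$ has one side on a line of $S$ and another on a line outside $S$. The set $Z_\varepsilon$ is an $\FF_2$-vector space of dimension $c_\varepsilon$.

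\begin{lem}\label{lem: union}
We have $Z(\calA)=Z_+\cup Z_-$ and $Z_+\cap Z_-=\{\emptyset,\calA\}$.
\end{lem}

\begin{proof}
Let $p$ be an intersection point of multiplicity $k$. The signs of $Q$ alternate on the $2k$ angles around $p$. Each angle lies in a chamber with sides on the two lines bounding the angle.

If $k$ is odd, vertically opposite angles have different signs. Then any two consecutive lines of $\calA_p$ are joined in both graphs, so $\calA_p$ lies in one component of $\Gamma_\varepsilon$. If $k$ is even, the angles of sign $\varepsilon$ divide $\calA_p$ into $k/2$ disjoint pairs, each of which is an edge of $\Gamma_\varepsilon$. In both cases every member of $Z_\varepsilon$ satisfies the evenness condition at $p$. Hence $Z_\varepsilon\subset Z(\calA)$.

Conversely, let $S$ be an even subset other than $\emptyset$ and $\calA$, with complement $T$. By Proposition \ref{prop: no opposite lines}, there are signs $\varepsilon_1,\varepsilon_2$ such that $S=S^{\varepsilon_1}$ and $T=T^{\varepsilon_2}$. If a chamber has a side on a line of $S$, then $Q_T$ has sign $\varepsilon_1$ in the interior of this side, and hence on the chamber. If it has a side on a line of $T$, then $Q_S$ has sign $\varepsilon_2$ on it. So every chamber with sides of both kinds has sign $\varepsilon_1\varepsilon_2$. This means that $S\in Z_{-\varepsilon_1\varepsilon_2}$.

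Finally, consecutive lines through an intersection point are joined in at least one of the two graphs. Since any two lines meet, the union of the graphs is connected. This gives the second equality.
\end{proof}

\begin{cor}\label{cor: partition}
We have $\beta_2(\calA)=c_++c_--2$. Moreover, $\calA$ is the disjoint union of $\beta_2(\calA)+1$ nonempty even subsets, and every even subset is a union of some of them.
\end{cor}

\begin{proof}
A vector space is never the union of two proper subspaces. So Lemma \ref{lem: union} gives a sign $\varepsilon$ with $Z(\calA)=Z_\varepsilon$. Then $Z_{-\varepsilon}=Z_+\cap Z_-$, and hence $c_{-\varepsilon}=1$. By Lemma \ref{lem: cocycles}, we have $c_\varepsilon=\beta_2(\calA)+1$. The components of $\Gamma_\varepsilon$ form the required partition.
\end{proof}

\begin{rmk}
Suppose that a point lies on lines of both an even subset $S$ and its complement. The proof of Lemma \ref{lem: union} shows that every maximal run of consecutive lines of $S$ around this point has even length. For quadruple points this is Theorem \ref{thm: TY}.
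\end{rmk}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: higher rank}}\label{section: proof}

It remains to bound the number of blocks in the partition of Corollary \ref{cor: partition}. This step does not need the real structure.

\begin{defn}
Let $\calA$ be a complex central arrangement. A partition $\calA=S_1\sqcup\cdots\sqcup S_k$ into nonempty blocks is \textbf{thick} if $\#(\calA_X\cap S_i)\neq1$ for all $X\in L_2(\calA)$ and all $i$.
\end{defn}

Every partition into even subsets is thick. Indeed, each set $\calA_X\cap S_i$ either has even cardinality or equals $\calA_X$, and $\#\calA_X\geq2$.

The next lemma will allow us to apply Lemma \ref{lem: Hirzebruch} with the same total weight on each block, however different the sizes of the blocks may be.

\begin{lem}\label{lem: half}
Let $\calA=S_1\sqcup\cdots\sqcup S_k$ be a thick partition with $k\geq2$. If $\calB\subset\calA$ satisfies $\rk\calB<\rk\calA$, then $\#(\calB\cap S_i)\leq\frac12\#S_i$ for every $i$.
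\end{lem}

\begin{proof}
Let $U$ be the span of the forms of $\calB$. After enlarging $\calB$, we may assume that it consists of all $H\in\calA$ with $f_H\in U$. Choose $H_0\in\calA\setminus\calB$, say $H_0\in S_j$, and let $i\neq j$.

For $H\in\calB\cap S_i$, put $X=H\cap H_0$. Then $\calA_X\cap\calB=\{H\}$, since otherwise $f_{H_0}$ would lie in $U$. By thickness, we can choose another hyperplane $H'\in\calA_X\cap S_i$. It lies outside $\calB$. It also determines $X=H'\cap H_0$, and hence $H$. So $H\mapsto H'$ is an injection from $\calB\cap S_i$ to $S_i\setminus\calB$. This proves the inequality for $i\neq j$.

In particular, $S_i\setminus\calB$ is nonempty for $i\neq j$. Repeating the argument with $H_0$ in this set proves the inequality for $S_j$.
\end{proof}

\begin{prop}\label{prop: thick}
Let $\calA$ be a complex central arrangement of rank $r\geq3$ with a thick partition into $k\geq2$ blocks. Then $r=3$ and $k=2$.
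\end{prop}

\begin{proof}
Merging blocks preserves thickness. So does restriction to a generic linear subspace of dimension $r'$ with $3\leq r'\leq r$, because it changes the rank of each subset $\calB$ to $\min(\rk\calB,r')$ and thus preserves the sets $\calA_X$. Therefore it suffices to exclude the two cases
\begin{equation*}
(r,k)=(3,3)\qquad\text{and}\qquad(r,k)=(4,2).
\end{equation*}

Assume that we are in one of these cases. For $H\in S_i$, put
\begin{equation*}
a_H=\frac{r}{k\cdot\#S_i}.
\end{equation*}
Each block has total weight $r/k$, so the weights sum to $r$. Lemma \ref{lem: half}, applied to a single hyperplane, gives $\#S_i\geq2$. Hence $a_H\leq r/(2k)\leq1$. If $2\leq\rk\calB<r$, the same lemma gives
\begin{equation*}
\sum_{H\in\calB}a_H\leq\frac r2\leq2\leq\rk\calB.
\end{equation*}
So the hypotheses of Lemma \ref{lem: Hirzebruch} hold.

For $X\in L_2(\calA)$, let $w_{X,i}$ be the total weight of $\calA_X\cap S_i$. This set is either empty or consists of at least two hyperplanes of equal weight. Hence
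\begin{equation*}
\sum_{H\in\calA_X\cap S_i}a_H^2\leq\frac12w_{X,i}^2.
\end{equation*}
It follows that
\begin{equation*}
\frac12\Big(\sum_{H\in\calA_X}a_H\Big)^2-\sum_{H\in\calA_X}a_H^2\geq\sum_{i<j}w_{X,i}w_{X,j}.
\end{equation*}
A hyperplane of $S_i$ and a hyperplane of $S_j$ belong to exactly one common set $\calA_X$. So $\sum_Xw_{X,i}w_{X,j}=(r/k)^2$ for $i<j$. Now \eqref{eqn: Hirzebruch} yields
\begin{equation*}
r\geq\sum_{H\in\calA}a_H^2+\binom k2\frac{r^2}{k^2}>\binom k2\frac{r^2}{k^2}.
\end{equation*}
In both cases the right-hand side equals $r$, which is a contradiction.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $n$ is odd, Lemma \ref{lem: squares} shows that $\emptyset$ and $\calA$ are the only even subsets. Hence $\beta_2(\calA)=0$.

If $n$ is even, Corollary \ref{cor: partition} gives the formula for $\beta_2(\calA)$, together with a thick partition into $\beta_2(\calA)+1$ blocks. Since $\calA$ has rank three, Proposition \ref{prop: thick} implies that $\beta_2(\calA)+1\leq2$.
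\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: higher rank}]
If $\beta_2(\calA)\neq0$, there is an even subset $S$ other than $\emptyset$ and $\calA$. Then $S$ and its complement form a thick partition. By Proposition \ref{prop: thick}, this is impossible in rank at least four.
\end{proof}

\section{The double cover and the Milnor fiber}\label{section: covers}

Let $\calA$ be as in Theorem \ref{thm: covers}. Write $M$ for its complement in $\CC\PP^2$ and $\widehat M$ for its complement in $\CC^3$. Recall that $F=\{Q=1\}\subset\widehat M$, that $h$ is multiplication by $e^{2\pi\sqrt{-1}/n}$, and that $M=F/\langle h\rangle$. We use the following two known results.

\begin{lem}[{\cite[Theorem 3.7]{Yo}}]\label{lem: mod 2 Betti}
Let $M^\omega\to M$ be the double cover with nonzero characteristic class $\omega\in H^1(M,\FF_2)$. Then
\begin{equation*}
\dim H^1(M^\omega,\FF_2)=b_1(M)+\dim H^1(H^{*}(M,\FF_2),\omega\wedge).
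\end{equation*}
\end{lem}

\begin{lem}[{\cite{DP}; see also \cite[Lemma 3.1]{XYZ}}]\label{lem: purity}
The sum of the eigenspaces of $h^{*}$ on $H^1(F,\CC)$ with eigenvalue different from $1$ is a pure Hodge structure of weight one.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: covers}]
(1) The algebra $H^{*}(M,\FF_2)$ embeds in $A^{*}=H^{*}(\widehat M,\FF_2)$. Its degree one part consists of the subsets of even cardinality, and the characteristic class of $M_2$ is $\sigma$. By Lemma \ref{lem: squares}, this degree one part contains $Z(\calA)$. So Lemmas \ref{lem: cocycles} and \ref{lem: mod 2 Betti} give
\begin{equation*}
\dim H^1(M_2,\FF_2)=n-1+\beta_2(\calA).
\end{equation*}

Let $e$ be the dimension of the $(-1)$-eigenspace of $h^{*}$ on $H^1(F,\CC)$. Since $M_2=F/\langle h^2\rangle$, we have $b_1(M_2)=n-1+e$. Let $\tau$ be the number of cyclic summands in the $2$-primary torsion subgroup of $H_1(M_2,\ZZ)$. The universal coefficient theorem and Theorem \ref{thm: main} give
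\begin{equation*}
e+\tau=\beta_2(\calA)\leq1.
\end{equation*}
The $(-1)$-eigenspace is the kernel of the morphism of Hodge structures $h^{*}+1$. By Lemma \ref{lem: purity} it is pure of weight one, so $e$ is even. Therefore $e=0$ and $\tau=\beta_2(\calA)$.

(2) We recall the relation between Aomoto complexes and Jordan blocks (compare \cite{PS10}). The Wang sequence of the fibration $Q\colon\widehat M\to\CC^\times$, with coefficients in $\FF_2$, reads
\begin{equation*}
0\longrightarrow\FF_2\cdot\sigma\longrightarrow H^1(\widehat M)\stackrel{i^{*}}{\longrightarrow}H^1(F)\xrightarrow{h^{*}-1}H^1(F)\stackrel{\partial}{\longrightarrow}H^2(\widehat M).
\end{equation*}
The composition $\partial\circ i^{*}$ is the cup product with $\sigma$. Hence $i^{*}$ induces an isomorphism
\begin{equation*}
H^1(A^{*},\sigma\wedge)\simeq\ker(h^{*}-1)\cap\im(h^{*}-1).
\end{equation*}
The dimension of the right-hand side is the number of Jordan blocks of size at least two for the eigenvalue $1$. So this number equals $\beta_2(\calA)$, and Theorem \ref{thm: main} completes the proof.
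\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{dBP1}
M.~de Borbon and D.~Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

\bibitem{dBP2}
M.~de Borbon and D.~Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.

\bibitem{Co}
H.~S.~M.~Coxeter, \emph{A problem of collinear points}, Amer. Math. Monthly \textbf{55} (1948), 26--28.

\bibitem{DP}
A.~Dimca and S.~Papadima, \emph{Finite Galois covers, cohomology jump loci, formality properties, and multinets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011), 253--268.

\bibitem{Ed}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

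\bibitem{ISY}
S.~Ishibashi, S.~Sugawara and M.~Yoshinaga, \emph{Betti numbers and torsions in homology groups of double coverings}, Adv. in Appl. Math. \textbf{162} (2025).

\bibitem{MPP}
A.~M\u{a}cinic, S.~Papadima and C.~R.~Popescu, \emph{Modular equalities for complex reflection arrangements}, Doc. Math. \textbf{22} (2017), 135--150.

\bibitem{OS}
P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem{PS10}
S.~Papadima and A.~I.~Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2685--2721.

\bibitem{PS17}
S.~Papadima and A.~I.~Suciu, \emph{The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy}, Proc. Lond. Math. Soc. (3) \textbf{114} (2017), 961--1004.

\bibitem{TY}
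M.~Torielli and M.~Yoshinaga, \emph{Resonant bands, Aomoto complex, and real $4$-nets}, J. Singul. \textbf{11} (2015), 33--51; arXiv:1404.5014.

\bibitem{XYZ}
B.~Xie, C.~Yu and Z.~Zheng, \emph{Monodromy eigenvalues of Milnor fibers for line arrangements}, arXiv:2609.06416.

\bibitem{Yo}
M.~Yoshinaga, \emph{Double coverings of arrangement complements and $2$-torsion in Milnor fiber homology}, Eur. J. Math. \textbf{6} (2020), 1097--1109; arXiv:1902.06256.

\end{thebibliography}

\end{document}
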